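# Convergence Rates of Newton's Method for Critical Algebraic Riccati Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algebraic Riccati equation is *critical* if the closed-loop matrix of its maximal solution has eigenvalues on the imaginary axis. Guo and Lancaster analysed Newton's method when these eigenvalues are semisimple. For the general case they conjectured linear convergence with rate $2^{-1/p}$, where $p$ is the size of the largest Jordan block on the axis. We show that the error after $k$ steps is always at least a constant times $2^{-k/p}$. We prove the matching upper bound when each imaginary eigenvalue is semisimple, or has a single block of size two, or is the eigenvalue $0$ of a real problem and has a single block of arbitrary size. In this class, for $p=2,3$, the ratios of successive errors converge to $2^{-1/p}$. The rest of the conjecture remains open. We also settle the convergence problem for the exact line search of Benner and Byers: it converges from every stabilizing initial guess, for critical and non-critical equations, with no assumption on the step sizes.

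## 1. Introduction

An *algebraic Riccati equation* (ARE) is a matrix equation
$$\mathcal R(X):=A^*X+XA-XGX+Q=0,$$
where $G=BB^*$, and $Q$ and the unknown $X$ are Hermitian $n\times n$ matrices. Such equations govern linear-quadratic control, Kalman filtering and spectral factorization. Under standard hypotheses there is a maximal solution $X_+$, and all eigenvalues of $A_+=A-GX_+$ have non-positive real part [13].

Newton's method, which for AREs is also called Kleinman's iteration or policy iteration [12], computes $X_+$ by solving the Lyapunov equations
$$(A-GX_k)^*X_{k+1}+X_{k+1}(A-GX_k)+X_kGX_k+Q=0 .$$
It converges from every stabilizing $X_0$, and does so quadratically if $A_+$ is stable. If $A_+$ has imaginary eigenvalues, the derivative of $\mathcal R$ at $X_+$ is singular. We call these eigenvalues, and the equation, *critical*.

Guo and Lancaster [8] identified the linear rate $1/2$ for semisimple critical eigenvalues. On numerical evidence, their work on this equation and its discrete-time relatives [7, 8, 9] predicts the rate $2^{-1/p}$ in general, where $p$ is the size of the largest critical Jordan block. Larger blocks are understood for doubling algorithms [3, 14]. For Newton's method we know of no result that establishes the predicted rate for a class of equations with $p\ge2$. We prove the following.

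- For every critical ARE and every stabilizing $X_0$, we have $\|X_k-X_+\|\ge c\,2^{-k/p}$ with $c>0$.
- If the critical eigenvalues are *tame* (Definition 4.1), then also $\|X_k-X_+\|\le C\,2^{-k/p}$. This covers real problems whose critical part is a chain of integrators of any length, and all single-input problems with $p=2$.
- If in addition $p\in\{2,3\}$, then $2^{k/p}(X_k-X_+)$ has a non-zero limit.

These results fall short of the whole conjecture. We do not prove the upper bound for eigenvalues that are not tame, nor the convergence of the error ratios for $p\ge4$.

Our last result concerns a second problem. Benner and Byers [1] proposed to choose the length $t_k\in[0,2]$ of each Newton step so as to minimize the residual. They proved convergence for non-critical equations under two assumptions: $(A,B)$ is controllable, and the $t_k$ stay bounded away from $0$. Guo and Laub [10] weakened the first to stabilizability. The second is an assumption about the run of the algorithm, and it reappears in later work such as [2]. We remove it, and we also allow critical equations.

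Section 2 collects the background. Sections 3, 4 and 5 prove the three statements above. Section 6 treats the line search, and Section 7 concludes.

## 2. Preliminaries

### 2.1. Notation

Matrices are complex unless stated otherwise, and $B$ is $n\times m$. We write $\|\cdot\|$ for the spectral norm and $\le$ for the Loewner order. A matrix or polynomial is *stable* if its eigenvalues or zeros lie in $\operatorname{Re}s<0$. The closed right half-plane is denoted by $\mathbb H$.

For Hermitian $X$ let $A_X=A-GX$ and $\mathcal L_X(Z)=A_X^*Z+ZA_X$. Then
$$\mathcal R(X+Z)=\mathcal R(X)+\mathcal L_X(Z)-ZGZ, \tag{1}$$
so $\mathcal R$ is concave. We call $X$ *stabilizing* if $A_X$ is stable. In that case $-\mathcal L_X^{-1}$ exists and preserves order, and the *Newton direction* at $X$ is $N=-\mathcal L_X^{-1}(\mathcal R(X))$.

The positive constants $c,C$ and those in $O(\cdot)$ may depend on the equation and on $X_0$, but not on $k$.

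### 2.2. Algebraic Riccati Equations

Throughout, we assume that the ARE has a Hermitian solution and that $X_0$ is stabilizing.

**Theorem 2.1** ([12]; [13, Chapters 7 and 9]; [8]). *There is a maximal Hermitian solution $X_+$. It is the only Hermitian solution $X$ for which the spectrum of $A_X$ lies in $\operatorname{Re}s\le0$. All Newton iterates are stabilizing, $X_1\ge X_2\ge\dots$, and $X_k\to X_+$.*

Put $A_k=A_{X_k}$, $E_k=X_k-X_+$ and $e_k=\|E_k\|$. Let $\chi_k$ and $\chi_+$ be the characteristic polynomials of $A_k$ and $A_+$. Let $\Pi_\lambda$ be the spectral projection of $A_+$ at an eigenvalue $\lambda$. By (1), the Newton step reads
$$A_+^*E_{k+1}+E_{k+1}A_+=E_kGE_{k+1}+E_{k+1}GE_k-E_kGE_k. \tag{2}$$
Adding an imaginary multiple of $I$ to $A$ changes neither $\mathcal R$ nor the iterates. When we study one critical eigenvalue, we may therefore move it to $0$.

### 2.3. Newton's Method in the Frequency Domain

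For stabilizing $X$ with Newton direction $N$, define
$$M(s)=I+B^*(X-X_+)(s-A_+)^{-1}B,\qquad S=M^{-1},\qquad T(s)=I+B^*N(s-A_X)^{-1}B .$$
For $X=X_k$ we write $M_k,S_k,T_k$. Note that $\det M_k=\chi_k/\chi_+$ and $\det T_k=\chi_{k+1}/\chi_k$. The next lemma combines Wilson's recursion for spectral factors [15, 16] with Kalman's return difference inequality [11].

**Lemma 2.2.** *On the imaginary axis, away from the eigenvalues of $A_+$, we have $T+T^*=I+S^*S$. Moreover $\|S_k\|\le1$ there for $k\ge1$.*

*Proof.* Let $Y=(i\omega-A_+)^{-1}B$. For every Hermitian $E$,
$$B^*EY+Y^*EB=-Y^*(A_+^*E+EA_+)Y.$$
Let $\widetilde M$ belong to $X+N$. This identity and (2) give $M^*\widetilde M+\widetilde M^*M=M^*M+I$. Since $(i\omega-A_X)Y=BM$, we have $T=\widetilde MS$, and the first claim follows. The same identity gives $M^*M=I-Y^*\mathcal R(X)Y$. Finally, (1) shows that $\mathcal R(X_k)\le0$ for $k\ge1$. ∎

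We also need Glover's bound in terms of Hankel singular values [6], in the following form.

**Lemma 2.3.** *Let $f,g$ be strictly proper rational functions without poles in $\mathbb H$, and let $f$ have degree at most $d$. If $|f+\bar g|\le\varepsilon$ on the imaginary axis, then $|f|\le2d\varepsilon$ on $\mathbb H$.*

*Proof.* Let $f$ be the Laplace transform of $\varphi$. The operator on $L^2(0,\infty)$ with kernel $\varphi(x+y)$ is a Hankel operator with symbol $f+\bar g$. It has norm at most $\varepsilon$ and rank at most $d$. Hence $\varphi(x+y)=\sum_{j\le d}\sigma_ju_j(x)v_j(y)$, with $0\le\sigma_j\le\varepsilon$ and continuous unit vectors $u_j,v_j$. Putting $x=y$ gives $\|\varphi\|_1\le2d\varepsilon$. ∎

Applying this to the entries of $T_k-I$ shows that the $T_k$, $k\ge1$, are uniformly bounded on $\mathbb H$.

## 3. A Lower Bound for All Critical Equations

In Sections 3–5 the ARE is critical, and $p$ is the size of the largest critical Jordan block of $A_+$.

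**Theorem 3.1.** *There is $c>0$ such that $e_k\ge c\,2^{-k/p}$ for all $k\ge1$.*

*Proof.* Move an eigenvalue with a block of size $p$ to $0$. The matrix $J=A_+^{p-1}\Pi_0$ is non-zero, and $JA_+=A_+J=0$. If $JB=0$ then $JA_0=0$, which is impossible since $A_0$ is stable. So there is $y$ with $v=JBy\ne0$, and $A_+v=0$.

Put $z_k=B^*E_kv$. Then $z_0\neq0$, because $A_0v=-Bz_0$. Evaluating the quadratic forms in (2) at $v$ gives $2\operatorname{Re}z_k^*z_{k+1}=|z_k|^2$. Hence $|z_k|\ge2^{-k}|z_0|$.

Let $\psi$ be the minimal polynomial of $A_+$, which vanishes to order exactly $p$ at $0$. As $s\to0$ we have $s^pM_k(s)y\to z_k$. Therefore
$$g_k(s)=\psi(s)\,z_k^*M_k(s)y/|z_k|$$
is a polynomial of degree at most $n$ with $|g_k(0)|\ge c2^{-k}$. By Lemma 2.2 all singular values of $M_k(i\omega)$ are at least $1$. So $|\det M_k(i\omega)|\ge1$ for almost all $\omega$, and
$$|\det M_k(i\omega)|\ge\|M_k(i\omega)\|\ge c\,|g_k(i\omega)|\,|\omega|^{-p}\qquad(|\omega|\le1).$$

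For $\zeta\ne0$ and $\delta>0$, the mean of $\log|i\omega-\zeta|$ over $[-\delta,\delta]$ is at least $\log|\zeta|-2$. Indeed, if $|\zeta|\ge2\delta$ this holds pointwise, and otherwise the mean is at least $\log\delta-1$. Factoring $g_k$, we obtain a constant $c_1\in(0,1]$ such that for all $\delta\le1$,
$$\int_{\mathbb R}\log|\det M_k(i\omega)|\,d\omega\ \ge\ 2\delta\log\big(c_12^{-k}\delta^{-p}\big).$$
For $\operatorname{Re}\zeta\ge0$, the principal value of $\int\log(|i\omega+\zeta|/|\omega|)\,d\omega$ is $\pi\operatorname{Re}\zeta$. So the left side equals $\pi\operatorname{Re}\operatorname{tr}(A_+-A_k)=\pi\operatorname{tr}(GE_k)\le Ce_k$. Now choose $\delta^p=c_12^{-k-1}$. ∎

## 4. A Matching Upper Bound

**Definition 4.1.** A critical eigenvalue $\lambda$ is *tame* if one of the following holds:

- (a) $\lambda$ is semisimple;
- (b) $\lambda$ has exactly one Jordan block, and its size is $2$;
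- (c) $\lambda=0$, it has exactly one Jordan block, and $A,G,Q,X_0$ are real.

**Theorem 4.2.** *If $p\ge2$ and all critical eigenvalues are tame, then $e_k\le C\,2^{-k/p}$.*

Together with Theorem 3.1, this says that $\ell$ bits of accuracy take $p\ell+O(1)$ iterations. There is no restriction on the rank of $G$ or on the stable part of $A_+$. If $G$ has rank one, every critical $\lambda$ has a single block, because $A_+-\lambda$ differs from the invertible matrix $A_0-\lambda$ by a matrix of rank one.

The proof has three steps. We reduce the error to the displacement of the critical eigenvalues. We then show that near a single Jordan block the iteration is almost scalar. Finally, we estimate the scalar iteration along the positive real axis. Below, $k$ is large.

### 4.1. From the Error to the Eigenvalues

For critical $\lambda$, let $\tau_k^\lambda>0$ be minus the sum of the real parts of the eigenvalues of $A_k$ that tend to $\lambda$. The sum of an isolated group of eigenvalues is analytic in the matrix, and its first-order expansion gives
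$$\tau_k^\lambda=\operatorname{Re}\operatorname{tr}(\Pi_\lambda GE_k)+O(e_k^2). \tag{3}$$

**Lemma 4.3.** *Let $Z\ge0$ satisfy $A_+^*Z+ZA_+=0$. Then $Z$ is the sum of the matrices $Z_\lambda=Z\Pi_\lambda$ over the critical $\lambda$. They satisfy $Z_\lambda\ge0$ and $Z_\lambda A_+=\lambda Z_\lambda$, and $\operatorname{tr}(GZ_\lambda)>0$ unless $Z_\lambda=0$. Consequently,*
$$e_{k+1}\le C\Big(\sum_\lambda\tau^\lambda_{k+1}+e_k^2\Big). \tag{4}$$

*Proof.* The kernel of $Z$ is $A_+$-invariant. On the quotient, $A_+$ is skew-adjoint for the inner product defined by $Z$. So it is diagonalizable there, with imaginary eigenvalues and orthogonal eigenspaces. This gives the decomposition. If $\operatorname{tr}(GZ_\lambda)=0$, then $Z_\lambda G=0$. Hence $Z_\lambda A_0=\lambda Z_\lambda$, and $Z_\lambda=0$.

It follows that $\|A_+^*Z+ZA_+\|+\sum_\lambda|\operatorname{Re}\operatorname{tr}(\Pi_\lambda GZ)|$ is positive for every non-zero $Z\ge0$. By compactness it is at least $c\|Z\|$. Take $Z=E_{k+1}$ and use (2) and (3). ∎

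Semisimple eigenvalues behave as in [8], even in the presence of larger blocks elsewhere.

**Lemma 4.4.** *If $\lambda$ is semisimple, then $\tau_{k+1}^\lambda\le\frac12\tau_k^\lambda+Ce_{k-1}^{3/2}$.*

*Proof.* Write $\Pi_\lambda=VW^*$ with $W^*V=I$. Since $A_0$ is stable, no left eigenvector for $\lambda$ annihilates $B$, so we can normalize $W^*GW=I$. Put $\eta=e_{k-1}$, $P=V^*E_kV$ and $P'=V^*E_{k+1}V$. Then $0\le P'\le P$ and $\|P\|=O(\eta)$.

By (2), $(A_+-\lambda)^*E_kV=O(\eta^2)$. The kernel of $(A_+-\lambda)^*$ is the range of $W$, so $E_kV=WP+O(\eta^2)$. Likewise $E_{k+1}V=WP'+O(\eta^2)$. Thus (3) gives $\tau_k^\lambda=\operatorname{tr}P+O(\eta^2)$ and $\tau_{k+1}^\lambda=\operatorname{tr}P'+O(\eta^2)$.

Multiplying (2) by $V^*$ on the left and $V$ on the right gives $PP'+P'P=P^2+O(\eta^3)$. Multiply this by $(P+\delta)^{-1}$, where $\delta=\eta^{3/2}$, and take traces:
$$\operatorname{tr}\big(P(P+\delta)^{-1}P'\big)\le\tfrac12\operatorname{tr}P+C\delta .$$
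Since $P'\le P$, we also have $\operatorname{tr}(\delta(P+\delta)^{-1}P')\le n\delta$. The two left sides add up to $\operatorname{tr}P'$. ∎

### 4.2. A Scalar Recursion

Fix a critical eigenvalue with exactly one Jordan block, of size $q\ge2$, and move it to $0$.

**Lemma 4.5.** *There are stable monic polynomials $a_k$ of degree $q$, the real parts of whose zeros sum to $-\tau_k^0$, such that $w_k(\omega)=\omega^{2q}/|a_k(i\omega)|^2$ satisfies*
$$w_k(\omega)\le1+\varepsilon_k,\qquad\Big|2\operatorname{Re}\frac{a_{k+1}(i\omega)}{a_k(i\omega)}-1-w_k(\omega)\Big|\le\varepsilon_k \tag{5}$$
*for all real $\omega$, with $\varepsilon_k=C\sqrt{e_k}$. In case (c) the $a_k$ are real. If $q=2$, their coefficient of $s$ is real.*

*Proof.* Write $\chi_+=s^qu$ and $\chi_k=a_ku_k$, where $a_k$ collects the zeros that tend to $0$. Coprime monic factors depend analytically on the polynomial. Hence $a_k=s^q+O(e_k)$ and $u_k=u+O(e_k)$ coefficientwise. Choose $\delta>0$ such that $u$ has no zero in $|s|\le\delta$. We first prove (5) with $Ce_k$ in place of $\varepsilon_k$. For $|\omega|\ge\delta$ this follows from $a_k(i\omega)=(i\omega)^q(1+O(e_k))$.

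Let $0<|\omega|\le\delta$. Since $A_+$ has rank $n-1$, the second smallest singular value of $i\omega-A_+$ is bounded below. So $(i\omega-A_+)^{-1}$ is a matrix of rank one plus a uniformly bounded matrix. As $\|S_k\|\le1$, both
$$I-T_k=(M_k-M_{k+1})S_k\qquad\text{and}\qquad I-S_k=(M_k-I)S_k$$
are within $O(e_k)$ of matrices of rank at most one. Since $T_k$ is bounded, the first of these facts gives
$$\det T_k=1-m+\operatorname{tr}T_k+O(e_k).$$
By the second, all singular values of $S_k$ but one lie in $[1-Ce_k,1]$. Hence
$$\operatorname{tr}S_k^*S_k=m-1+|\det S_k|^2+O(e_k).$$
Taking traces in Lemma 2.2, we obtain $2\operatorname{Re}\det T_k=1+|\det S_k|^2+O(e_k)$. Both determinants are bounded. Up to factors $1+O(e_k)$ they equal $a_{k+1}/a_k$ and $s^q/a_k$. This proves (5) with error $Ce_k$, at $\omega=0$ by continuity.

It remains to adjust the case $q=2$. Write $a_k=(s+\zeta_1)(s+\zeta_2)$ with $R=|\zeta_1|\ge|\zeta_2|$, and let $y=\operatorname{Im}(\zeta_1+\zeta_2)$. The bound $w_k\le2$ at $\omega=-\operatorname{Im}\zeta_1$ gives $(\operatorname{Im}\zeta_1)^2\le2\sqrt2\,R\operatorname{Re}\zeta_1$, so $\operatorname{Re}\zeta_1\ge R/4$. For $|\omega|\ge R$ we have
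$$(1-Ce_k)\,\omega^4\le|a_k(i\omega)|^2=\omega^4+2y\omega^3+O(R^2\omega^2).$$
Taking $\omega=\pm R/\sqrt{e_k}$ yields $|y|\le CR\sqrt{e_k}$. Replace $\zeta_1$ by $\zeta_1-iy$. This makes the coefficient of $s$ real and keeps the real parts of the zeros. It multiplies $a_k$ on the axis by $1+O(\sqrt{e_k})$, so (5) holds. ∎

By partial fractions there is a monic polynomial $d_k$ of degree $q$ such that $F_k=d_k/a_k$ has real part $w_k$ on the axis. Then $\operatorname{Re}F_k\ge0$ on $\mathbb H$, and the $F_k$ are uniformly bounded there by Lemma 2.3. Apply the same lemma to $2a_{k+1}/a_k-1-F_k$. Since $|1+F_k|\ge1$, we get
$$a_{k+1}=a_k\,\frac{1+F_k}{2}\,\big(1+O(\varepsilon_k)\big)\qquad\text{uniformly on }\mathbb H. \tag{6}$$
Because $w_k(0)=0$, we have $F_k(0)=ih_k$ for a bounded real sequence $h_k$.

### 4.3. The Estimate on the Positive Axis

Sums and products over $j<k$ now start at a fixed large index.

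**Proposition 4.6.** *Every zero of $a_k$ has modulus at most*
$$C\,2^{-k/q}\exp\Big(C\sum_{j<k}(\varepsilon_j+h_j^2)\Big).$$

*Proof.* By (6) and $|1+F_j|\ge1$, for all real $\omega$,
$$|a_k(i\omega)|\ge\rho_k^q,\qquad\text{where}\quad\rho_k^q:=c\,2^{-k}\exp\Big(-C\sum_{j<k}\varepsilon_j\Big).$$
Hence $w_j(\omega)\le\min\{2,(|\omega|/\rho_j)^{2q}\}$, and so $\int w_j(\omega)\,\omega^{-2}d\omega\le6/\rho_j$. For $x,y>0$ the Schwarz integral formula gives
$$F_j(x)-F_j(y)=\frac1\pi\int_{\mathbb R} w_j(\omega)\Big(\frac1{x-i\omega}-\frac1{y-i\omega}\Big)d\omega .$$
The bracket has modulus at most $|x-y|/\omega^2$. Letting $y\to0$, we find $|F_j(x)-ih_j|\le2x/\rho_j$. Therefore
$$|1+F_j(\rho_k)|\le\exp\big(h_j^2/2+2\rho_k/\rho_j\big).$$
Since $\rho_k/\rho_j\le2^{-(k-j)/q}$, the sum $\sum_{j<k}\rho_k/\rho_j$ is bounded. Multiplying the relations (6) at the point $s=\rho_k$ gives
$$|a_k(\rho_k)|\le C\,2^{-k}\exp\Big(C\sum_{j<k}(\varepsilon_j+h_j^2)\Big).$$
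Each zero $\zeta$ lies in the left half-plane, so $|\rho_k-\zeta|\ge\max\{\rho_k,|\zeta|\}$. Thus $|\zeta|\le\rho_k^{1-q}|a_k(\rho_k)|$. ∎

The next lemma controls the $h_j$. It is the only reason for restricting single blocks to types (b) and (c).

**Lemma 4.7.** *In case (c), $h_k=0$. In case (b), $\sum_{j<k}|h_j|\le C+C\sum_{j<k}\varepsilon_j$.*

*Proof.* In case (c), $F_k$ has real coefficients, so $F_k(0)$ is real.

In case (b), write $a_k=s^2+\beta s+\alpha$ with $\alpha=\alpha_1+i\alpha_2$. Stability means $\beta>0$ and $\beta^2\alpha_1>\alpha_2^2$. In particular $\theta_k=\arg\alpha$ lies in $(-\pi/2,\pi/2)$. Comparing coefficients in $\operatorname{Re}\big(d_k(i\omega)\overline{a_k(i\omega)}\big)=\omega^4$ gives
$$d_k=s^2+\kappa\beta s+ih_k\alpha,\qquad h_k=-\kappa\tan\theta_k,\qquad\kappa=\frac{\alpha_1^2}{\beta^2\alpha_1-\alpha_2^2}. \tag{7}$$
Let $v=|\alpha_2|/(\beta\sqrt{\alpha_1})<1$. At one of the points $\omega=\pm\sqrt{\alpha_1}$,
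$$w_k(\omega)=\frac{\alpha_1}{\beta^2(1-v)^2}\ \ge\ \frac{\alpha_1}{\beta^2(1-v^2)}=\kappa .$$
So $0<\kappa\le3/2$ by (5).

Put $\phi_k=|\arctan h_k|$. Concavity of $\arctan$ on $[0,\infty)$ gives $\phi_k\le\frac32|\theta_k|$. By (6) at $s=0$ we have $\theta_{k+1}=\theta_k+\arctan h_k+O(\varepsilon_k)$. Since $h_k$ and $\theta_k$ have opposite signs,
$$|\theta_{k+1}|\le\big||\theta_k|-\phi_k\big|+C\varepsilon_k\le|\theta_k|-\phi_k/3+C\varepsilon_k .$$
Sum over $k$, and note that $|h_k|\le C\phi_k$ because $h_k$ is bounded. ∎

*Proof of Theorem 4.2.* Let $\sigma_k$ be the sum of the $\tau_k^\lambda$ over the semisimple critical eigenvalues, and let $\nu_k$ be the sum over the others. Proposition 4.6 and Lemma 4.7 give
$$\nu_k\le C\,2^{-k/p}\exp\Big(C\sum_{j<k}\sqrt{e_j}\Big). \tag{8}$$

We claim that if $\nu_k=O(\gamma^k)$ with $\frac12<\gamma<1$, then $e_k=O(\gamma^k)$ and $\sigma_k=o(\gamma^k)$. Put $\mu_k=\max_{j\le k}e_j\gamma^{-j}$. Lemma 4.4 and $e_j\to0$ give
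$$\sigma_{k+1}\le C2^{-k}+C\mu_k\sum_{j\le k}2^{j-k}\gamma^j\sqrt{e_{j-1}}=o(\gamma^k)\,\mu_k .$$
By (4), $e_{k+1}\gamma^{-k-1}\le C+o(1)\mu_k$. So $\mu_k$ is bounded, which proves the claim.

Since $e_j\to0$, (8) lets us apply the claim with any $\gamma\in(2^{-1/p},1)$. Hence $\sum_j\sqrt{e_j}<\infty$. Now (8) gives $\nu_k=O(2^{-k/p})$, and we apply the claim again with $\gamma=2^{-1/p}$. ∎

## 5. Convergence of the Error Ratios

Theorems 3.1 and 4.2 determine the error up to a constant factor. For small blocks we obtain its leading term.

**Theorem 5.1.** *If $p\in\{2,3\}$ and all critical eigenvalues are tame, then $2^{k/p}E_k$ converges to a non-zero matrix. In particular, in every norm the ratio of successive errors tends to $2^{-1/p}$.*

*Proof.* Fix an eigenvalue with a block of size $p$, and consider the monic polynomials $\hat a_k(s)=2^ka_k(2^{-k/p}s)$. By Section 4, $\sum_k(\varepsilon_k+|h_k|)<\infty$. So the $\hat a_k$ are bounded by Proposition 4.6, and $\hat a_k(0)$ tends to some $\alpha\ne0$ by (6).

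Let $\mathcal K$ be the compact set of limit points of $(\hat a_k)$. Each $a\in\mathcal K$ satisfies $a(0)=\alpha$ and $|a(i\omega)|\ge|\omega|^p$. So it has no zeros on the axis and is stable. Associate $d$ with $a$ as in Section 4.2. This $d$ depends continuously on the stable polynomial $a$, and $d(0)=0$ on $\mathcal K$ because $h_k\to0$. Define
$$\Psi(a)(s)=(a+d)(2^{-1/p}s).$$
By (6), $\hat a_{k+1}-\Psi(\hat a_k)\to0$. Hence $\Psi(\mathcal K)=\mathcal K$. We show that $\mathcal K$ is a single point.

Let $p=2$. By (7), $d(0)=0$ forces $\alpha>0$, and $\Psi$ acts on the coefficient of $s$ by $\beta\mapsto(\beta+\alpha/\beta)/\sqrt2$. This map takes values in $[\sqrt{2\alpha},\infty)$ and is a strict contraction there. So $\mathcal K$ is a point.

Let $p=3$. Then $a=s^3+b_2s^2+b_1s+\alpha$ has positive coefficients, $D=b_1b_2-\alpha$ is positive, and
$$d=s^3+\frac{b_1^2}{D}s^2+\frac{\alpha b_1}{D}s .$$
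Put $x=b_1^2/(b_2D)$ and $z=\alpha/(b_1b_2)$. These numbers determine $a$. Their values $x',z'$ at $\Psi(a)$ satisfy
$$z'=\frac{2z(1-z)}{1+x},\qquad x'(1-z')=\frac{2x}{(1+x)^2}.$$
Since $\operatorname{Re}(1-d/a)\ge0$ on $\mathbb H$, the real polynomial $a-d$ has no zero in $\operatorname{Re}s>0$. Its constant term is positive, so all its coefficients are non-negative. This gives $0<x\le1$ and $0<z\le\frac12$. On these ranges $x/(1+x)^2$ and $z(1-z)$ are increasing.

Let $x_\pm$ and $z_\pm$ be the largest and smallest values on $\mathcal K$. Each is attained at a point of $\Psi(\mathcal K)$. Therefore
$$1+x_-\le2(1-z_+),\qquad 1+x_+\ge2(1-z_-),$$
$$(1+x_+)^2(1-z_+)\le2\le(1+x_-)^2(1-z_-).$$
It follows that $(1+x_+)^2(1+x_-)\le4\le(1+x_-)^2(1+x_+)$. Hence $x_+=x_-$, and then $z_+=z_-$.

Thus $2^{k/p}\tau_k^\lambda$ has a positive limit whenever $\lambda$ has a block of size $p$. For the other critical eigenvalues it tends to $0$, by Proposition 4.6 and the bound on $\sigma_k$. Let $Z$ be a limit point of the bounded sequence $2^{k/p}E_k$. By (2), Lemma 4.3 applies to $Z$. By (3), $\operatorname{tr}(GZ_\lambda)=\lim2^{k/p}\tau_k^\lambda$. If this limit is zero, then $Z_\lambda=0$. Otherwise $\lambda$ has a single block, so $Z_\lambda$ is a multiple of a fixed matrix of rank one, and the limit determines the multiple. Hence $Z$ is unique and non-zero. ∎

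### 5.1. An Example

Let $A$ be the nilpotent Jordan block of size $p$, let $B$ be the last unit vector, and let $Q=0$. Then $X_+=0$, and $\|X_k\|=\Theta(2^{-k/p})$ for every real stabilizing $X_0$. For $p=2$, the second row $(\alpha_k,\beta_k)$ of $X_k$ obeys $\alpha_{k+1}=\alpha_k/2$ and $\beta_{k+1}=(\beta_k+\alpha_k/\beta_k)/2$. The limit in Theorem 5.1 is then
$$\lim_{k\to\infty}2^{k/2}X_k=\operatorname{diag}\Big(0,\sqrt{(1+\sqrt2)\,\alpha_0}\Big).$$

## 6. Newton's Method with Exact Line Search

In this section the ARE may or may not be critical, and its Jordan structure is arbitrary. Fix any norm $|\cdot|$ on Hermitian matrices; Benner and Byers use the Frobenius norm. Let $N_k$ be the Newton direction at $X_k$, and set
$$X_{k+1}=X_k+t_kN_k,\qquad t_k\in\operatorname*{arg\,min}_{0\le t\le2}|\mathcal R(X_k+tN_k)| .$$
The iteration stops if $r_k=|\mathcal R(X_k)|$ vanishes.

**Theorem 6.1.** *For every stabilizing $X_0$ the iteration is well defined, and it either stops at $X_+$ or converges to $X_+$. If it does not stop and $A_+$ is stable, then $t_k\to1$, $\inf_kt_k>0$, and the convergence is quadratic.*

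We first show that long steps reduce the residual and that stability is preserved. For stable $A_+$ the second fact is in [1].

**Lemma 6.2.** *If $X_k$ is stabilizing, then $r_{k+1}\le(1-t_k/2)\,r_k$, and either $X_{k+1}$ is stabilizing or $X_{k+1}=X_+$.*

*Proof.* By (1), the residual along the line is
$$\Phi(t)=(1-t)\mathcal R(X_k)-t^2N_kGN_k. \tag{9}$$
For $0<\theta<1$ this gives
$$\Phi(\theta t_k)=\theta^2\Phi(t_k)+(1-\theta)(1+\theta-\theta t_k)\mathcal R(X_k).$$
The left side has norm at least $r_{k+1}$. Hence $(1+\theta)r_{k+1}\le(1+\theta-\theta t_k)r_k$. Let $\theta\to1$.

Let $T$ belong to $X_k$ as in Section 2.3. By Lemma 2.2 and the minimum principle, $T+T^*\ge I$ on $\mathbb H$. For $0\le t<2$ the matrix $(1-t)I+tT(s)$ therefore has positive definite Hermitian part on $\mathbb H$. Its determinant is $\det(s-A_{X_k+tN_k})/\det(s-A_{X_k})$, so $X_k+tN_k$ is stabilizing. If $t_k=2$, then $r_{k+1}=0$, and by continuity the closed-loop spectrum lies in $\operatorname{Re}s\le0$. Theorem 2.1 then gives $X_{k+1}=X_+$. ∎

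The next lemma goes back to [1, 10]. We include a proof that covers critical equations.

**Lemma 6.3.** *A sequence of stabilizing matrices $X_k$ with bounded residuals is bounded.*

*Proof.* Suppose first that $(A,B)$ is controllable. If the sequence is unbounded, pass to a subsequence with $\|X_k\|\to\infty$ and $X_k/\|X_k\|\to Z\neq0$. Dividing the residual by $\|X_k\|^2$ gives $ZB=0$. Dividing it by $\|X_k\|$ gives $A^*Z+ZA\ge0$. This form vanishes on $\ker Z$, so $ZAx=0$ for $x\in\ker Z$. Thus $\ker Z$ is $A$-invariant and contains the range of $B$, which contradicts controllability.

In general, choose unitary coordinates in which
$$A=\begin{pmatrix}A_{11}&A_{12}\\0&A_{22}\end{pmatrix},\qquad B=\begin{pmatrix}B_1\\0\end{pmatrix},$$
with $(A_{11},B_1)$ controllable and $A_{22}$ stable. The first case bounds the block $X_{11}$. The $(1,2)$ block of the residual then shows that $(A_{11}-B_1B_1^*X_{11})^*X_{12}+X_{12}A_{22}$ is bounded. The matrices in parentheses are bounded and stable, and $A_{22}$ is fixed and stable. So these Sylvester operators have uniformly bounded inverses, and $X_{12}$ is bounded. The $(2,2)$ block bounds $A_{22}^*X_{22}+X_{22}A_{22}$, and hence $X_{22}$. ∎

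It remains to exclude stagnation, in which the Newton directions blow up and the steps shrink. We construct a positive matrix that the derivative maps to a uniformly negative one. Positive elements on which the derivative has a sign are also used by Damm and Hinrichsen [4] for concave matrix equations and, as cone vectors, by Esparza, Kiefer and Luttenberger [5] for monotone polynomial systems.

*Proof of Theorem 6.1.* By Lemma 6.2 and Theorem 2.1, we may assume that the iteration does not stop. Then all $X_k$ are stabilizing and $r_k$ decreases to a limit $r$. The $X_k$ are bounded by Lemma 6.3.

Suppose $r>0$. Lemma 6.2 gives $\sum_kt_k<\infty$. Choose $K$ such that $t_k\le\frac12$ for $k\ge K$. The products $\gamma_k=\prod_{K\le j<k}(1-t_j)$ are bounded below by some $\gamma>0$. By (9) and induction,
$$\mathcal R(X_k)\le\gamma_k\mathcal R(X_K)\qquad(k\ge K).$$
Let $U=-\mathcal L_{X_K}^{-1}(I)$. By (1), for small $\delta>0$ we have $\mathcal R(X_K-2\delta U)\ge\mathcal R(X_K)+\delta I$. Put
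$$Y_k=\gamma_k(X_K-2\delta U)+(1-\gamma_k)X_+ .$$
Concavity gives $\mathcal R(Y_k)\ge\gamma_k\mathcal R(X_K)+\gamma\delta I\ge\mathcal R(X_k)+\gamma\delta I$. On the other hand, (1) gives $\mathcal R(Y_k)\le\mathcal R(X_k)+\mathcal L_{X_k}(Y_k-X_k)$. Therefore
$$\mathcal L_{X_k}(X_k-Y_k)\le-\gamma\delta I .$$
Since $-\mathcal L_{X_k}^{-1}$ preserves order,
$$\pm N_k\le-\|\mathcal R(X_k)\|\,\mathcal L_{X_k}^{-1}(I)\le\frac{\|\mathcal R(X_k)\|}{\gamma\delta}\,(X_k-Y_k).$$
The right side is bounded, so $|N_kGN_k|\le L$ for some $L>0$. Taking $t=\min\{1,r/(2L)\}$ in (9) gives $r_{k+1}\le r_k-tr/2$ for all $k\ge K$. This is impossible, and so $r=0$.

Every limit point of $(X_k)$ is thus a Hermitian solution with closed-loop spectrum in $\operatorname{Re}s\le0$. By Theorem 2.1, $X_k\to X_+$.

If $A_+$ is stable, the operators $\mathcal L_{X_k}^{-1}$ are uniformly bounded, so $|N_kGN_k|\le Cr_k^2$. Taking $t=1$ in (9) gives $r_{k+1}\le Cr_k^2$. The residual is comparable to the error near $X_+$, so the convergence is quadratic. Formula (9) also gives $|1-t_k|\,r_k\le Cr_k^2$, so $t_k\to1$. Finally, each $t_k$ is positive, because a sufficiently short step strictly reduces the residual. ∎

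## 7. Conclusions

For a critical ARE, Newton's method never converges faster than the conjectured rate $2^{-1/p}$. It attains this rate when the critical eigenvalues are tame, and this class contains equations with every value of $p$. For $p=2,3$ the ratios of successive errors converge in this class as well.

Two parts of the conjecture remain open. The first is the convergence of the ratios for $p\ge4$. The second is the upper bound for eigenvalues that are not tame. For a single Jordan block, Proposition 4.6 reduces the latter to bounding $\sum_kh_k^2$. A defective eigenvalue with several blocks requires a matrix version of that argument.

The convergence question for the exact line search is resolved. The method converges under the same hypotheses as Newton's method itself, and for non-critical equations the assumed lower bound on the step sizes holds automatically.
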